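\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Roman{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\nabla}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\div}{\operatorname{div}}

\title[Regularity of fractional almost minimizers]{A short proof of
regularity for almost minimizers of fractional variational problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
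We give a short, self-contained proof of the theorems of Jeon and
Petrosyan on almost fractional harmonic functions and almost minimizers
for the fractional obstacle problem with zero obstacle. One argument
covers both problems, and it requires no regularity theory for obstacle
problems or for degenerate equations. We show that the smaller of the
tangential and normal energies of the Caffarelli--Silvestre extension
decays, and that this alone implies $C^{1,\beta}$ regularity.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

\subsection{Fractional harmonic functions}
Fix $0<s<1$ and put $a=1-2s$. A function $u$ in
$\mathcal L_s(\R^n)=L^1(\R^n,(1+|x|^{n+2s})^{-1})$ has the
Caffarelli--Silvestre extension \cite{CS07}
$$
u(x,y)=C_{n,a}\int_{\R^n}
\frac{|y|^{1-a}\,u(z)}{(|x-z|^2+y^2)^{(n+1-a)/2}}\,dz,\qquad y\ne0.
$$
Off the thin space $\{y=0\}$, the extension is smooth and satisfies
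$L_au:=\div(|y|^a\D u)=0$. As $y\to0+$, we have $u(\cdot,y)\to u$ in
$L^1_\loc$ and $-y^au_y(\cdot,y)\to c_{n,s}(-\Delta_x)^su$ as
distributions, with $c_{n,s}>0$. Hence, if $u\in W^{1,2}(B,|y|^a)$ for a
ball $B$ centered on the thin space, then
\begin{equation}\label{eq:CS}
\int_{\{y>0\}}\D u\cdot\D\zeta\,y^a
=c_{n,s}\langle(-\Delta_x)^su,\zeta(\cdot,0)\rangle,
\qquad \zeta\in C_0^\infty(B).
\end{equation}
Thus \emph{$s$-fractional harmonic} functions, the solutions of
$(-\Delta_x)^su=0$, correspond to minimizers of a weighted Dirichlet
integral. Following Anzellotti \cite{Anz83}, Jeon and Petrosyan
\cite{JP21a} relaxed this property by means of a \emph{gauge function},
that is, a nondecreasing $\omega\colon(0,r_0)\to[0,\infty)$ with
$\omega(0+)=0$.

\begin{definition}\label{def:harm}
Let $\Omega\subset\R^n$ be open. We call $u\in\mathcal L_s(\R^n)$
\emph{almost $s$-fractional harmonic} in $\Omega$ if, for each thin ball
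$B'_r(x_0)\Subset\Omega$, its extension lies in
$W^{1,2}(B_r(x_0),|y|^a)$ and, when $r<r_0$, the inequality
\begin{equation}\label{eq:almost}
\int_{B_r(x_0)}|\D u|^2|y|^a\le(1+\omega(r))\int_{B_r(x_0)}|\D v|^2|y|^a
\end{equation}
holds for all $v\in u+W_0^{1,2}(B_r(x_0),|y|^a)$.
\end{definition}

\subsection{Fractional obstacle problem}
In the obstacle problem with zero obstacle, one seeks $u$, continuous in
$\Omega$, such that
\begin{equation}\label{eq:obst}
u\ge0,\quad(-\Delta_x)^su\ge0\quad\text{in }\Omega,\qquad
(-\Delta_x)^su=0\quad\text{in }\Omega\cap\{u>0\}.
\end{equation}
Its relaxed form in \cite{JP21a} is as follows.

\begin{definition}
An \emph{almost minimizer for the $s$-fractional obstacle problem} with
zero obstacle is defined as in Definition~\ref{def:harm}, except that
$u\ge0$ in $\Omega$ and \eqref{eq:almost} is required only for
competitors with $v\ge0$ on $B_r'(x_0)$.
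\end{definition}

The condition $u\ge0$ is implicit in \cite{JP21a}, where $u$ itself is
used as a competitor. Equations with drift provide examples for both
definitions, see \cite[Section~2]{JP21a}. A related notion for $s=1/2$,
which also involves balls centered off the thin space, is studied in
\cite{JP21b}.

\subsection{Main results and structure of the paper}
Our purpose is to give a simpler proof of the two main theorems of
\cite{JP21a}. As in that paper, H\"older classes on $\Omega$ are
understood locally.

\begin{maintheorem}\label{thm:I}
An almost $s$-fractional harmonic function $u$ in $\Omega$, $0<s<1$, has
the following properties.
\begin{enumerate}
\item It belongs to $C^{0,\sigma}(\Omega)$ for every $\sigma\in(0,1)$.
\item For the gauge $\omega(r)=r^\alpha$, $\alpha>0$, it belongs to
$C^{1,\beta}(\Omega)$, where $\beta>0$ depends only on $n,s,\alpha$.
\item It satisfies $(-\Delta_x)^su=0$ in $\Omega$ when $s<1/2$, whatever
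the gauge, and also when $s=1/2$ and $\omega(r)=r^\alpha$, $\alpha>0$.
\end{enumerate}
\end{maintheorem}

\begin{maintheorem}\label{thm:II}
For $1/2\le s<1$, properties \textup{(1)} and \textup{(2)} also hold for
every almost minimizer for the $s$-fractional obstacle problem with zero
obstacle in $\Omega$.
\end{maintheorem}

The proof in \cite{JP21a}, the only one we know of, estimates the mean
oscillation of $\D_xu$ and applies a Morrey--Campanato embedding. For
Theorem~\ref{thm:I} it develops an expansion in $L_a$-harmonic
polynomials. For Theorem~\ref{thm:II} it starts from the optimal
$C^{1,s}$ regularity of minimizers \cite{CSS08}, and then separates cases
according to the distance to the contact set and the size of the
solution.

We do not estimate any mean oscillation. Since $L_au=0$ off the thin
space, $C^{1,\beta}$ regularity follows from the bound
$|\D_xu_y|\le Cy^{\beta-1}$. The mixed derivative $\D_xu_y$ is a
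derivative both of $\D_xu$ and of $u_y$. By interior estimates, it is
therefore enough that \emph{one} of these two be small in each ball, and
it does not matter which. For minimizers this is elementary
(Section~\ref{sec:min}). It passes to almost minimizers by the triangle
inequality (Section~\ref{sec:almost}). Theorem~\ref{thm:I}(3) is obtained
from a partition of unity, and that argument applies to the obstacle
problem as well. Besides the properties of the extension recalled above,
we use only basic facts on Sobolev spaces and interior estimates for
uniformly elliptic equations with smooth coefficients.

Several ideas are borrowed. The comparison with minimizers and the
iteration in Theorem~\ref{thm:lip} follow \cite{Anz83,JP21a}. The two
monotone averages in \eqref{eq:m12} appear in \cite[Lemma~3.3]{JP21a},
where their monotonicity rests on \cite{CSS08}; we derive it by the
classical method of difference quotients. The alternative used for $a=0$
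in Proposition~\ref{prop:growth} comes from the work of Kinderlehrer
\cite{Kin81} and Uraltseva \cite{Ura85} on the Signorini problem, see also
\cite[Chapter~9]{PSU12}. Taking one radius to be a power of the other in
Theorem~\ref{thm:C1} follows David and Toro \cite[Theorem~3.2]{DT15}, and
a similar choice occurs in \cite{JP21a}. The H\"older criterion in
Appendix~\ref{sec:HL} adapts a classical one of Hardy--Littlewood type
\cite[Chapter~V, \S4]{Ste70}. The equation off the thin space is also
used to turn energy growth into H\"older continuity in \cite{ASVG23}.

\subsection{Notation}
We write $X=(x,y)\in\R^n\times\R$ and $\D=(\D_x,\partial_y)$. For
$x\in\R^n$, $B_r(x)$ is the ball in $\R^{n+1}$ centered at $(x,0)$, and
$B_r^+(x)$, $B_r'(x)$ are its intersections with $\{y>0\}$, $\{y=0\}$.
We work on upper half-balls and identify functions there with their even
reflections. With $N=n+1+a$, set
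$$
\|f\|_{x,r}=\Bigl(r^{-N}\int_{B_r^+(x)}|f|^2y^a\Bigr)^{1/2},\qquad
\mu_{x,r}(f)=\min\bigl\{\|\D_xf\|_{x,r},\,\|f_y\|_{x,r}\bigr\}.
$$
The center is omitted when $x=0$.

If $|b|<1$ and $f\in W^{1,2}(B_r^+,y^b)$, the Cauchy--Schwarz inequality
gives, for a.e.\ $x$,
\begin{equation}\label{eq:trace}
|f(x,y)-f(x,0)|^2\le\frac{y^{1-b}}{1-b}\int_0^yf_y(x,t)^2\,t^b\,dt.
\end{equation}
In particular, $f(\cdot,y)$ converges to the trace of $f$ in
$L^2_\loc(B_r')$.

To treat both problems together, we assume throughout that
$$
J=\R,\qquad\text{or}\qquad J=[0,\infty)\ \text{ and }\ a\le0.
$$
Given $v$ whose trace takes values in $J$, we call
$\zeta\in W_0^{1,2}(B_r(x),|y|^a)$ \emph{admissible} for $v$ if
$v+\zeta\in J$ a.e.\ on $B_r'(x)$.

\section{Growth estimates for minimizers}\label{sec:min}

A function $v\in W^{1,2}(B_R^+,y^a)$ with trace in $J$ is a
\emph{minimizer} in $B_R^+$ if no admissible $\zeta$ lowers its energy.
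Equivalently,
\begin{equation}\label{eq:VI}
\int_{B_R^+}\D v\cdot\D\zeta\,y^a\ge0\quad\text{for all admissible }\zeta.
\end{equation}
Such a $v$ solves $L_av=0$ in the open half-ball and is smooth there.

\subsection{Monotone averages}
By a \emph{cutoff} we mean a Lipschitz function $\vp\colon B_1\to[0,1]$
with compact support. For $|b|<1$ let
$$
Q_b(f,\vp)=\int_{B_1^+}\D f\cdot\D(\vp f)\,y^b,
$$
summed over the components if $f$ is vector valued. Let $\mathcal S_b$ be
the class of smooth $f\in L^2(B_1^+,y^b)$ such that
$f\in W^{1,2}(B_r^+,y^b)$ for all $r<1$ and $Q_b(f,\vp)\le0$ for all
cutoffs $\vp$.

\begin{lemma}\label{lem:mean}
If $f\in\mathcal S_b$, then $m(r)=r^{-n-1-b}\int_{B_r^+}|f|^2y^b$ is
nondecreasing on $(0,1]$. Moreover, with $c=c_{n,b}>0$,
\begin{equation}\label{eq:gain}
m(2r)-m(r)\ge c\,r^{1-n-b}\int_{B_r^+}|\D f|^2y^b,\qquad 0<r\le1/2.
\end{equation}
\end{lemma}

\begin{proof}
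The function $m(r)=\int_{B_1^+}|f(rX)|^2y^b\,dX$ is continuous on $(0,1]$
and locally absolutely continuous on $(0,1)$. Differentiating it and
using the cutoff $(r^2-|X|^2)^+$, we find
$$
r^{n+2+b}m'(r)=\int_{B_r^+}X\cdot\D|f|^2\,y^b
\ge\int_{B_r^+}(r^2-|X|^2)|\D f|^2y^b.
$$
Both claims follow by integration in $r$.
\end{proof}

\begin{lemma}\label{lem:der}
Let $v$ be a minimizer in $B_1^+$ and $w=y^av_y$. Then
$$
\D_xv\in\mathcal S_a,\qquad w\in\mathcal S_{-a},\qquad
w\,\D_xv=0\quad\text{a.e.\ on }B_1'.
$$
If $J=\R$, then $w=0$ a.e.\ on $B_1'$.
\end{lemma}

\begin{proof}
\emph{Step 1: tangential derivatives.} Fix $i\le n$ and a cutoff $\vp$.
For small $|h|$ let $\delta_hv=v(\cdot+he_i)-v$. Since $v+\vp\delta_hv$
is a convex combination of $v$ and $v(\cdot+he_i)$, the function
$\vp\delta_hv$ is admissible, and
\begin{equation}\label{eq:dq}
\int\D v\cdot\D(\vp\delta_hv)\,y^a\ge0.
\end{equation}
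The same inequality for $-h$ and $\vp(\cdot-he_i)$ reads, after a
translation,
$$
-\int\D v(\cdot+he_i)\cdot\D(\vp\delta_hv)\,y^a\ge0.
$$
Adding the two, we get $Q_a(\delta_hv,\vp)\le0$. For $\vp=\eta^2$, with
$\eta$ a cutoff, this yields
$$
\int\eta^2|\D\delta_hv|^2y^a\le4\int|\D\eta|^2|\delta_hv|^2y^a
\le C_\eta h^2\int_{B_1^+}v_{x_i}^2y^a.
$$
As the weight does not depend on $x$, it follows that
$v_{x_i}\in W^{1,2}(B_r^+,y^a)$ for $r<1$ and that
$\delta_hv/h\to v_{x_i}$ in this space. Hence $Q_a(v_{x_i},\vp)\le0$, and
$\D_xv\in\mathcal S_a$. Dividing \eqref{eq:dq} by $h$ and letting $h\to0$
from either side, we also obtain
\begin{equation}\label{eq:inner}
\int\D v\cdot\D(\vp v_{x_i})\,y^a=0.
\end{equation}

\medskip\noindent\emph{Step 2: traces.} The equation $L_av=0$ gives
\begin{equation}\label{eq:conj}
\D_xw=y^a\partial_y\D_xv,\qquad w_y=-y^a\Delta_xv.
\end{equation}
So $L_{-a}w=0$ in $B_1^+$, and $w\in W^{1,2}(B_r^+,y^{-a})$ for $r<1$ by
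Step~1. Clearly also $w\in L^2(B_1^+,y^{-a})$. Let
$\zeta\in W^{1,2}(B_1^+,y^a)$ vanish near $\partial B_1$. Integrating by
parts over $\{y>t\}$ and letting $t\to0$ with the help of
\eqref{eq:trace}, we have
$$
\int_{B_1^+}\D v\cdot\D\zeta\,y^a=-\int_{B_1'}w\zeta.
$$
Thus \eqref{eq:inner} says that $wv_{x_i}=0$ a.e.\ on $B_1'$. If $J=\R$,
the left side vanishes for every $\zeta$, so $w=0$ a.e.\ on $B_1'$.

\medskip\noindent\emph{Step 3: the normal derivative.} By
$L_{-a}w=0$, $L_av_{x_i}=0$, and \eqref{eq:conj},
\begin{align*}
\int_{\{y>t\}}\D w\cdot\D(\vp w)\,y^{-a}
&=\int_{\{y=t\}}\vp\,w\,\Delta_xv,\\
\sum_i\int_{\{y>t\}}\D v_{x_i}\cdot\D(\vp v_{x_i})\,y^a
&=-\int_{\{y=t\}}\vp\,\D_xw\cdot\D_xv.
\end{align*}
The difference of the right sides is
$$
\int_{\{y=t\}}\vp\,\div_x(w\D_xv)=-\int_{\{y=t\}}w\,\D_xv\cdot\D_x\vp.
$$
It tends to $0$ as $t\to0$, by \eqref{eq:trace} and Step~2. Therefore
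$Q_{-a}(w,\vp)=Q_a(\D_xv,\vp)\le0$.
\end{proof}

\subsection{Decay of the smaller energy}
The next proposition is all that the main theorems require about
minimizers.

\begin{proposition}\label{prop:growth}
There are $C_0\ge1$ and $\gamma\in(0,1]$, depending only on $n$ and $a$,
such that for every minimizer $v$ in $B_R^+$ and $0<\rho\le R$,
$$
\|\D v\|_\rho\le C_0\|\D v\|_R,\qquad
\mu_\rho(v)\le C_0(\rho/R)^\gamma\|\D v\|_R.
$$
\end{proposition}

\begin{proof}
By scaling, let $R=1$ and $\|\D v\|_1=1$. We may assume $\rho\le1/2$,
since $\|\D v\|_\rho\le\rho^{-N/2}$. By Lemmas~\ref{lem:mean} and
\ref{lem:der}, the averages
\begin{equation}\label{eq:m12}
m_1(r)=\|\D_xv\|_r^2,\qquad
m_2(r)=r^{-n-1+a}\int_{B_r^+}w^2y^{-a}=r^{2a}\|v_y\|_r^2
\end{equation}
are nondecreasing. In particular, $\|\D_xv\|_\rho\le1$ and
\begin{equation}\label{eq:vy}
\|v_y\|_\rho\le\rho^{-a}\|v_y\|_1\le\rho^{-a}.
\end{equation}

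\medskip\noindent\emph{Case 1: $a<0$.} Both estimates follow, with
$\gamma=-a$.

\medskip\noindent\emph{Case 2: $a=0$.} Only the second estimate remains.
Let $r\le1/2$. By Lemma~\ref{lem:der}, one of the functions $f=\D_xv$,
$f=v_y$ vanishes on at least half of $B_r'$. If $\bar f$ is its mean over
$B_r^+$, the usual trace and Poincar\'e inequalities give
$$
\tfrac12|B_r'|\,|\bar f|^2\le\int_{B_r'}|f-\bar f|^2
\le Cr\int_{B_r^+}|\D f|^2,
$$
and hence $\int_{B_r^+}|f|^2\le Cr^2\int_{B_r^+}|\D f|^2$. By
\eqref{eq:gain}, the corresponding average satisfies
$m_j(2r)\ge2^{4\gamma}m_j(r)$ for some $\gamma=\gamma_n\in(0,1]$. The
other average is nondecreasing, so in either event
$$
(m_1m_2)(r)\le2^{-4\gamma}(m_1m_2)(2r).
$$
Iterating, we obtain $\mu_\rho(v)^4\le(m_1m_2)(\rho)\le(2\rho)^{4\gamma}$.

\medskip\noindent\emph{Case 3: $a>0$.} Now $J=\R$, so \eqref{eq:VI} is a
linear equation, invariant under translations in $x$. Thus each $v_{x_i}$
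is a minimizer in $B_{1/2}^+$. The monotonicity of $m_1$ for $v_{x_i}$,
followed by \eqref{eq:gain} for $\D_xv$, gives
$$
\|\D_xv_{x_i}\|_\rho\le\|\D_xv_{x_i}\|_{1/2}\le C.
$$
Since $w=0$ on $B_1'$, we infer from \eqref{eq:trace}, with $b=-a$, and
\eqref{eq:conj} that
$$
v_y^2\,y^a=w^2y^{-a}\le y\int_0^y|\Delta_xv(x,t)|^2t^a\,dt.
$$
Integration over $B_\rho^+$ yields
$\|v_y\|_\rho\le\rho\|\Delta_xv\|_\rho\le C\rho$. Both estimates follow,
with $\gamma=1$.
\end{proof}

\section{Almost minimizers}\label{sec:almost}

In this section $u$ is as in Theorem~\ref{thm:I}, with $J=\R$, or as in
Theorem~\ref{thm:II}, with $J=[0,\infty)$. The assertions are local, and
for $0<\lambda\le1$ the rescaling $u(x_0+\lambda\,\cdot)$ is an almost
minimizer with the same gauge. We may therefore assume that
$B_6'\Subset\Omega$ and argue in $B_1'$. Put
$A=\|u\|_{W^{1,2}(B_6^+,y^a)}$.

\begin{lemma}\label{lem:comp}
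For $x\in B_2'$, $0<r<\min\{r_0,1\}$, and $0<\theta\le1$,
\begin{align}
\|\D u\|_{x,\theta r}
&\le\bigl(C_0+\theta^{-N/2}\omega(r)^{1/2}\bigr)\|\D u\|_{x,r},
\label{eq:comp1}\\
\mu_{x,\theta r}(u)
&\le\bigl(C_0\theta^\gamma+\theta^{-N/2}\omega(r)^{1/2}\bigr)
\|\D u\|_{x,r}.\label{eq:comp2}
\end{align}
\end{lemma}

\begin{proof}
Let $v$ minimize the energy in $B_r^+(x)$ over the closed convex set of
functions $u+\zeta$ with $\zeta$ admissible for $u$. This set contains
$u$, so $\|\D v\|_{x,r}\le\|\D u\|_{x,r}$. By \eqref{eq:VI} with
$\zeta=u-v$, and then by \eqref{eq:almost},
\begin{equation}\label{eq:close}
\|\D(u-v)\|_{x,r}^2\le\|\D u\|_{x,r}^2-\|\D v\|_{x,r}^2
\le\omega(r)\|\D u\|_{x,r}^2.
\end{equation}
Replacing $u$ by $v$ changes the left sides of \eqref{eq:comp1} and
\eqref{eq:comp2} by at most
$\|\D(u-v)\|_{x,\theta r}\le\theta^{-N/2}\|\D(u-v)\|_{x,r}$. Now apply
Proposition~\ref{prop:growth} to $v$.
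\end{proof}

\begin{theorem}[Almost Lipschitz regularity]\label{thm:lip}
For every $\e>0$,
\begin{equation}\label{eq:morrey}
\|\D u\|_{x,r}\le C_{n,a,\omega,\e}\,A\,r^{-\e},
\qquad x\in B_2',\quad 0<r\le4.
\end{equation}
Moreover, $\|u\|_{C^{0,\sigma}(B_1')}\le C_{n,a,\omega,\sigma}A$ for every
$\sigma\in(0,1)$.
\end{theorem}

\begin{proof}
Define $\theta\in(0,1)$ by $\theta^{-\e}=C_0+1$, and choose
$0<r_1<\min\{r_0,1\}$ with $\omega(r_1)\le\theta^N$. By \eqref{eq:comp1}
and induction,
$$
\|\D u\|_{x,\theta^kr_1}\le\theta^{-k\e}\|\D u\|_{x,r_1},\qquad k\ge0.
$$
This gives \eqref{eq:morrey}, because $r^{N/2}\|\D u\|_{x,r}$ is
nondecreasing in $r$ and at most $A$.

Take $\e=1-\sigma$. The interior estimate \eqref{eq:int2} turns
\eqref{eq:morrey} into $|u_y|\le CAy^{\sigma-1}$ in $B_2'\times(0,2)$.
Theorem~\ref{thm:HL} with $f=u$ then gives the H\"older bound.
\end{proof}

\begin{theorem}[$C^{1,\beta}$ regularity]\label{thm:C1}
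If $\omega(r)=r^\alpha$ with $\alpha>0$, then
$$
\|u\|_{C^{1,\beta}(B_1')}\le C_{n,a,\alpha,r_0}A,\qquad
\beta=\frac{\alpha\gamma}{2(N+2\gamma+\alpha)}.
$$
\end{theorem}

\begin{proof}
Let $\delta=\alpha/(N+2\gamma)$ and take $\theta=r^\delta$ in
\eqref{eq:comp2}, so that
$\theta^\gamma=\theta^{-N/2}r^{\alpha/2}=r^{\delta\gamma}$. With
\eqref{eq:morrey} for $\e=\delta\gamma/2$, we get
$\mu_{x,r^{1+\delta}}(u)\le CAr^{\delta\gamma/2}$. In other words,
\begin{equation}\label{eq:mu}
\mu_{x,\rho}(u)\le CA\rho^\beta,\qquad x\in B_2',
\end{equation}
for small $\rho$, and hence, after increasing $C$, for all $\rho\le4$.

We now estimate the mixed derivative in two ways: by \eqref{eq:int1} for
$f=u_{x_i}$, and by \eqref{eq:int2} for $f=u$. The better of the two
bounds is
$$
y\,|u_{x_iy}(x,y)|\le C\mu_{x,2y}(u)\le CAy^\beta
\qquad\text{in }B_2'\times(0,2).
$$
By Theorem~\ref{thm:HL} with $f=u_{x_i}$, the functions $\D_xu(\cdot,y)$
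converge uniformly in $B_1'$ to a limit whose $C^{0,\beta}$ norm is at
most $CA$. Since also $u(\cdot,y)\to u$ uniformly, $u$ is differentiable
in $B_1'$ and this limit is its gradient.
\end{proof}

\begin{theorem}[Rigidity]\label{thm:rigid}
Suppose that $\omega(r)\le r^\alpha$ for small $r$, where $\alpha\ge0$ and
$\alpha>-2a$. Then $(-\Delta_x)^su=0$ in $B_1'$ if $J=\R$, and $u$ solves
\eqref{eq:obst} in $B_1'$ if $J=[0,\infty)$.
\end{theorem}

\begin{proof}
Let $\zeta\in C_0^\infty(B_1)$ be admissible for $u$. We claim that
\begin{equation}\label{eq:EL}
\int_{\{y>0\}}\D u\cdot\D\zeta\,y^a\ge0.
\end{equation}
For small $r$, take at most $Cr^{-n}$ points $x_j\in B_2'$ and functions
$\eta_j\in C_0^\infty(B_r(x_j))$ such that $0\le\eta_j\le1$,
$|\D\eta_j|\le C/r$, and $\sum_j\eta_j=1$ in a neighborhood of
$\overline{B_1'}$ in $\R^{n+1}$. Put $\zeta_j=\eta_j\zeta$ and
$t=r^{1+\alpha/2}$. Since $J$ is convex, $t\zeta_j$ is admissible, and
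\eqref{eq:almost} implies
$$
(1-\omega(r))\|\D u\|_{x_j,r}^2\le\|\D u+t\D\zeta_j\|_{x_j,r}^2.
$$
Expanding the square and using \eqref{eq:morrey}, we find
$$
-2t\int_{\{y>0\}}\D u\cdot\D\zeta_j\,y^a
\le Cr^N\bigl(r^{\alpha-2\e}+t^2r^{-2}\bigr)\le Cr^{N+\alpha-2\e},
$$
with $C$ independent of $r$ and $j$. The remainder $\zeta-\sum_j\zeta_j$
is supported off the thin space, where $L_au=0$, so it contributes
nothing to \eqref{eq:EL}. Dividing by $2t$ and summing over $j$, we arrive
at
$$
-\int_{\{y>0\}}\D u\cdot\D\zeta\,y^a\le Cr^{a+\alpha/2-2\e}.
$$
The exponent is positive for small $\e$, and \eqref{eq:EL} follows as
$r\to0$.

If $J=\R$, we may use $\pm\zeta$ in \eqref{eq:EL} for every test function
$\zeta$. If $J=[0,\infty)$, we may use every $\zeta\ge0$. As $u$ is
continuous, we may also use small multiples of $\pm\zeta$ whenever
$\zeta(\cdot,0)$ is supported in $\{u>0\}$. In both cases \eqref{eq:CS}
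gives the conclusion.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:I} and \ref{thm:II}]
For both problems, Theorem~\ref{thm:lip} gives property (1) and
Theorem~\ref{thm:C1} gives property (2). Property (3) follows from
Theorem~\ref{thm:rigid}. Indeed, if $s<1/2$, then $a>0$ and we can take
$\alpha=0$, which allows any gauge. If $s=1/2$, then $a=0$ and any
$\alpha>0$ will do.
\end{proof}

\begin{remark}
Although the main theorems do not require it, the exponent for
$\omega(r)=r^\alpha$ can be improved to any
$0<\beta<\min\{\alpha/2,s\}$. This covers the explicit range in
\cite[Theorem~5.2]{JP21a}. If $\alpha\le-2a$, then the first inequality in
\eqref{eq:vy}, together with \eqref{eq:close} and \eqref{eq:morrey}, gives
$$
\|u_y\|_{x,r/2}\le2^a\|u_y\|_{x,r}+CAr^\beta
$$
for small $r$. Since $2^{a+\beta}<1$, iteration yields \eqref{eq:mu} for
this $\beta$, and the rest of the proof of Theorem~\ref{thm:C1} is
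unchanged. If $\alpha>-2a$, then $u$ is an exact solution by
Theorem~\ref{thm:rigid}. It is therefore smooth when $J=\R$, and locally
$C^{1,s}$ by \cite{CSS08} when $J=[0,\infty)$.
\end{remark}

\appendix

\section{Hardy--Littlewood-type criterion}\label{sec:HL}

Let $L_af=0$ in $\{y>0\}$. At every point $X=(x,y)$ with $y>0$,
\begin{align}
|f|+y|\D f|&\le C\Bigl(y^{-n-1}\int_{|Z-X|<y/2}f^2\,dZ\Bigr)^{1/2}
\le C\|f\|_{x,2y},\label{eq:int1}\\
|f_y|+y|\D_xf_y|&\le C\Bigl(y^{-n-1}\int_{|Z-X|<y/2}f_y^2\,dZ\Bigr)^{1/2}
\le C\|f_y\|_{x,2y},\label{eq:int2}
\end{align}
with $C=C_{n,a}$. To see this, translate and rescale so that $X=(0,1)$. In
the ball $\{|Z-X|<1/2\}\subset B_2^+$, the weights $y^{\pm a}$ are smooth
and lie between $1/2$ and $2$. Thus \eqref{eq:int1} is the standard
interior estimate for a uniformly elliptic equation with smooth
coefficients. The same estimate for the solution $y^af_y$ of
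$L_{-a}(y^af_y)=0$ gives \eqref{eq:int2}.

\begin{theorem}\label{thm:HL}
Let $L_af=0$ in $\{y>0\}$ and $0<\sigma<1$. Suppose that
$$
\|f\|_{L^2(B_6^+,y^a)}\le M,\qquad
|f_y|\le My^{\sigma-1}\quad\text{in }B_2'\times(0,2).
$$
Then $f(\cdot,y)$ converges uniformly in $B_1'$ as $y\to0+$, and the limit
satisfies $\|f(\cdot,0)\|_{C^{0,\sigma}(B_1')}\le C_{n,a,\sigma}M$.
\end{theorem}

\begin{proof}
Integration of $f_y$ shows that the limit exists and that
$|f(x,y)-f(x,0)|\le My^\sigma/\sigma$. By \eqref{eq:int1},
$|f|+|\D f|\le CM$ on $B_1'\times\{1\}$, so $|f(\cdot,0)|\le CM$ in
$B_1'$. By \eqref{eq:int2}, $|\D_xf_y|\le CMy^{\sigma-2}$ in
$B_1'\times(0,1]$. Integrating from $y$ to $1$, we get
$|\D_xf|\le CMy^{\sigma-1}$ there. For distinct $x,z\in B_1'$ and
$h=|x-z|/2$, we conclude that
\[
|f(x,0)-f(z,0)|\le\frac{2M}{\sigma}h^\sigma+|f(x,h)-f(z,h)|
\le CMh^\sigma.\qedhere
\]
\end{proof}

\end{document}
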